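\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of non-commutative positivity]{A short proof of positivity for non-commutative cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $K=\Bbbk(x,y)$ be the free skew field on two generators. Given an integer $r\geq 1$, the Kontsevich automorphism $F=F_r$ of $K$ acts by
\[
F(x)=xyx^{-1},\qquad F(y)=(1+y^r)x^{-1}.
\]
Write $x_n=F^n(x)$ and $y_n=F^n(y)$ for $n\in\mathbb{Z}$.

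\begin{conj}[Kontsevich]\label{conj}
Every $x_n$ and every $y_n$ is a sum of non-commutative Laurent monomials in $x$ and $y$.
\end{conj}

When $x$ and $y$ commute, this is the positivity property of the skew-symmetric rank 2 cluster algebras of Fomin and Zelevinsky \cite{FZ}. In the non-commutative setting, Laurentness is due to Usnich \cite{U} and to Berenstein and Retakh \cite{BR}, and positivity for $r=2$ to Di Francesco and Kedem \cite{DK}. For general $r$, Lee \cite[Theorem 12]{L} stated an explicit positive formula for $x_n$. Lee and Schiffler \cite{LS2} then proved the conjecture with a Dyck path formula, adapting their commutative argument \cite{LS1}. Rupel extended that proof to two alternating exponents \cite{R1}, and later treated more general exchange polynomials \cite{R2} using the compatible pairs of \cite{LLZ}.

In this note we give a short, self-contained proof of the explicit formula (Theorem~\ref{main}), and hence of Conjecture~\ref{conj}. The formula needs one correction. \emph{As printed in \cite{L}, it is true when $r=2$ or $n\leq 4$, and false in all other cases}. We prove both assertions in Section~\ref{compare}. Theorem~\ref{main} holds for all $r\geq2$ and $n\geq3$. It has Lee's monomials and Lee's exceptional strings, and differs from his statement only in the length of one forbidden pattern. The correct length already appears in \cite{LS2}, so what we offer as new is the proof and not the formula.

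The arguments of \cite{L,LS2,R1} apply $F$ to the whole sum and follow the cancellation of the denominators $1+y^r$ through it. We apply $F$ only to a two-term expression. The sum is attached to a word, and we cut this word in two. Exactly one forbidden pattern crosses the cut, and its weight collapses to the inverse of the commutator of $x$ and $y$. This gives a three-term recursion for the sum, and a one-line computation gives the same recursion in $K$.

Both sides of this comparison have antecedents. Iterating our recursion in $K$ yields an identity of the kind by which Berenstein and Retakh \cite{BR} prove Laurentness. The cut is the standard factorization of a Christoffel word, and such decompositions of Dyck paths are used in \cite{R2}. The closest idea known to us is that of Rupel and Weist \cite{RW}, who build cells of quiver Grassmannians recursively from exact sequences of truncated preprojective representations. Our intermediate words $w_{n,k}$ play the role of those representations. No result of these papers is used in our proof.

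\section{Main Result}

Fix $r\geq 2$ and put $C=xyx^{-1}y^{-1}$. Direct substitution gives $F(C)=C$ and $F(x)=Cy$. Therefore
\begin{equation}\label{xCy}
x_n=Cy_{n-1}\qquad (n\in\mathbb{Z}).
\end{equation}

We work with words in two letters $a,b$, which stand for the numbers $r,r-1$ of \cite{L}. The length of a word $w$ is $|w|$, and its number of letters $b$ is $|w|_b$. A \emph{factor} of $w$ is a string of consecutive letters at a specified place in $w$.

\begin{defn}
Let $g$ be the substitution
\[
g(a)=a^{r-1}b,\qquad g(b)=a^{r-2}b.
\]
As in \cite{L}, a word is \emph{exceptional} if it is a product of words $g^s(a)$ with $s\geq0$. We allow the empty product. A word is \emph{critical} if it is not exceptional but all its proper prefixes are.
\end{defn}

The word $g(w)$ is divided into \emph{blocks}, one for each letter of $w$.

\begin{defn}
A \emph{configuration} on $w$ is obtained by declaring some blocks of $g(w)$ \emph{collapsed}, and declaring each letter of the other blocks either \emph{blank} or \emph{marked}. Its \emph{weight} is the product, from left to right, of the following monomials.
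\[
\begin{array}{c|c|c|c}
s & \text{blank letter }s & \text{marked letter }s & \text{collapsed block }g(s)\\ \hline
a & y^{r}x^{-1} & x^{-1} & xy^{-1}x^{-1}\\
b & y^{r-1}x^{-1} & y^{-1}x^{-1} & x^{2}y^{-1}x^{-1}
\end{array}
\]
A factor $p$ of $w$ is collapsed if all blocks of $g(p)$ are. A \emph{defect} is a collapsed critical factor $p$ such that $g(p)$ is immediately preceded in $g(w)$ by $|p|_b$ blank letters. A configuration without defects is \emph{admissible}. Let $Z(w)$ be the sum of the weights of the admissible configurations on $w$.
\end{defn}

Powers of $a$ are exceptional, so $|p|_b\geq1$ for critical $p$. In particular a defect never begins at the first letter of $w$.

\begin{thm}\label{main}
For all $r\geq2$ and $n\geq 3$,
\[
x_n=C\,Z\bigl(g^{n-3}(a)\bigr).
\]
\end{thm}

\begin{cor}\label{cor}
Conjecture~\ref{conj} holds for every $r\geq1$.
\end{cor}

\begin{exmp}
Let $r=3$. The word $a$ carries nine configurations, and
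\[
x_3=C\bigl[(y^3x^{-1}+x^{-1})^2(y^2x^{-1}+y^{-1}x^{-1})+xy^{-1}x^{-1}\bigr].
\]
The word $g(a)=aab$ has blocks $aab$, $aab$, $ab$, and its critical factors are $ab$ and $b$. Sorting the admissible configurations by the number of collapsed blocks, we find $2^8+3\cdot2^5+3\cdot2^2+1=365$ summands in $x_4$.
\end{exmp}

\section{Proofs}

For $n\geq0$ and $1\leq k\leq r$, put $w_{n,k}=g^n(a^{k-1}b)$. Then
\begin{equation}\label{words}
w_{n,k+1}=g^n(a)\,w_{n,k}\ \ (k<r),\qquad w_{n,r}=g^{n+1}(a),\qquad w_{n,r-1}=w_{n+1,1}.
\end{equation}
The counterparts of these words in $K$ are the elements $F^{n+1}(t_k)$, where
\[
t_k=(y_1^k+x^{r-k})\,x_1^{-1}\qquad(0\leq k\leq r).
\]
Note that $x_1^{-1}=xy^{-1}x^{-1}=y^{-1}C^{-1}$ and $y_{-1}=C^{-1}x=yxy^{-1}$.

\begin{lem}\label{algebra}
We have $t_r=y_2$ and $t_{r-1}=F(t_1)$. For $0\leq k<r$,
\begin{equation}\label{trec}
t_{k+1}=y_1t_k-y_0^{r-1}y_{-1}^{r-1-k}C^{-1}.
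\end{equation}
\end{lem}

\begin{proof}
First, $t_r=(1+y_1^r)x_1^{-1}=F(y_1)$. Next, $t_1=(1+x^r+y^r)y^{-1}x^{-1}$ and $1+x_1^r=xy_1$, so
\[
F(t_1)=(xy_1+y_1^r)y_1^{-1}x_1^{-1}=t_{r-1}.
\]
Finally, since $y_1x-1=y^r$,
\[
y_1t_k-t_{k+1}=y^rx^{r-1-k}y^{-1}C^{-1}=y^{r-1}(yxy^{-1})^{r-1-k}C^{-1}.\qedhere
\]
\end{proof}

The main lemma says that $Z$ obeys the same recursion.

\begin{lem}\label{mainlemma}
Let $n\geq0$, and assume that $Z(g^m(a))=y_{m+2}$ for $0\leq m\leq n$. Then for $1\leq k<r$,
\begin{equation}\label{Zrec}
Z(w_{n,k+1})=y_{n+2}\,Z(w_{n,k})-y_{n+1}^{r-1}y_n^{r-1-k}C^{-1}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemma~\ref{mainlemma}]
By \eqref{xCy} it is enough to prove, by induction on $n\geq0$, that
\begin{equation}\label{ind}
Z(g^n(a))=y_{n+2}\qquad\text{and}\qquad Z(w_{n,1})=F^{n+1}(t_1).
\end{equation}
The blank and marked weights add up to $y_1$ for the letter $a$, and to $y_1x_1^{-1}$ for the letter $b$. Hence
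\[
Z(a)=y_1^rx_1^{-1}+x_1^{-1}=t_r,\qquad Z(b)=y_1^{r-1}x_1^{-1}+xx_1^{-1}=t_{r-1}.
\]
By Lemma~\ref{algebra}, this is the case $n=0$.

Suppose that \eqref{ind} holds up to $n$. Apply $F^{n+1}$ to \eqref{trec} and compare with \eqref{Zrec}. The sequences $F^{n+1}(t_k)$ and $Z(w_{n,k})$ satisfy the same recursion in $k$ and agree at $k=1$, so they agree for $1\leq k\leq r$. By \eqref{words} and Lemma~\ref{algebra}, the cases $k=r$ and $k=r-1$ are the two equalities \eqref{ind} for $n+1$.
\end{proof}

To prove Lemma~\ref{mainlemma}, we first locate the possible defects.

\begin{lem}\label{cut}
Let $u=g^n(a)$ and $v=w_{n,k}$, with $1\leq k<r$.
\begin{enumerate}
\item The word $v$ is critical.
\item A configuration on $uv$ is admissible if and only if its restrictions to $u$ and $v$ are admissible and the factor $v$ is not a defect.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A proper prefix of $g(w)$ has the form $g(w')a^j$, where $w'$ is a proper prefix of $w$. By induction on $n$, all proper prefixes of $w_{n,k}$ are therefore exceptional. This holds for $k=r$ as well.

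For $s\geq1$ the word $g^s(a)$ begins with $a^{r-1}b$, so $a^{k-1}b$ is not exceptional. It remains to check that if $g(w)$ is exceptional, then so is $w$. Write $g(w)=g^{s_1}(a)\cdots g^{s_j}(a)$. Since $g(w)$ neither ends with $a$ nor contains $a^r$, no $s_i$ is zero. Since $g$ is injective, $w=g^{s_1-1}(a)\cdots g^{s_j-1}(a)$.

(2) Let $w$ be $a$ or one of the words $w_{m,j}$. We claim that every letter of $w$ except the first begins a critical factor $p$ of $w$, and that at least $|p|_b$ letters of $g(w)$ precede $g(p)$. We use induction on $|w|$. If $|w|>1$, then \eqref{words} lets us write $w=u'v'$ with $u'=g^{m'}(a)$, $v'=w_{m',j'}$ and $j'<r$. At the first letter of $v'$ take $p=v'$. It is critical by (1), and $|v'|_b\leq|g(u')|$ because $g(u')=w_{m',r}$ ends with $v'$. For the other letters, apply the claim to $u'$ and $v'$.

At most one critical factor begins at a given letter. By the claim for $u$ and $v$, a defect in $uv$ other than $v$ thus lies, together with its $|p|_b$ preceding blank letters, entirely in one of the two parts.
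\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $\phi(w)$ be the weight of the configuration on $w$ in which every block is collapsed. Let $Z_j(w)$ be the part of $Z(w)$ that comes from configurations in which the last $j$ letters of $g(w)$ are blank. For any pair $u,v$ as in Lemma~\ref{cut}, part (2) of that lemma gives
\begin{align}
Z(uv)&=Z(u)Z(v)-Z_{|v|_b}(u)\,\phi(v),\label{glue}\\
Z_j(uv)&=Z(u)Z_j(v)\qquad\text{for }1\leq j\leq|g(v)|.\label{tail}
\end{align}
In the first line we use that the fully collapsed configuration on $v$ is admissible, and in the second that $v$ is not collapsed.

Let $G$ be the endomorphism $x\mapsto xyx^{-1}$, $y\mapsto y^rx^{-1}$ of the free group on $x,y$. It fixes $C$. Put $M_{n,k}=G^n(y^kx^{-1})$ and $\ell=|w_{n,k}|_b$. By \eqref{glue}, it suffices to show that
\begin{align}
\phi(w_{n,k})&=M_{n,k}^{-1}C^{-1},\label{A}\\
Z_\ell(g^n(a))&=y_{n+1}^{r-1}\,y_n^{r-1-k}\,M_{n,k}.\label{B}
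\end{align}

Let $e(w)$ be the product of the blank weights of the letters of $w$. Both $e$ and $\phi$ are multiplicative, and the table of weights gives
\[
e(a^{j-1}b)=G(y^jx^{-1}),\qquad \phi(a^{j-1}b)=xy^{-j}C^{-1}\qquad(j\geq1).
\]
We have $\phi(a)=y^{-1}C^{-1}$ and $\phi(b)=xy^{-1}C^{-1}$, while $G(y^{-1})=xy^{-r}$ and $G(xy^{-1})=xy^{1-r}$. So the cases $j=r$ and $j=r-1$ show that $e\circ g=G\circ e$ and $\phi\circ g=G\circ\phi$. The case $j=k$ then gives \eqref{A}, and also $e(w_{m,k})=M_{m+1,k}$ for all $m\geq0$.

We turn to \eqref{B}. If $n=0$, then $\ell=1$ and $Z_1(a)=y_1^{r-1}y^{r-1}x^{-1}$, as required. Let $n\geq1$. Each block contains one $b$, so $\ell=|w_{n-1,k}|\leq|w_{n-1,r-1}|=|g(w_{n-1,1})|$. Applying \eqref{tail} repeatedly to $g^n(a)=g^{n-1}(a)^{r-1}w_{n-1,1}$, we get
\[
Z_\ell(g^n(a))=y_{n+1}^{r-1}\,Z_\ell(w_{n-1,1}).
\]
It remains to see that $Z_\ell(w_{n-1,1})=y_n^{r-1-k}e(w_{n-1,k})$. For $n=1$ this is read off from the single block $g(b)=a^{r-1-k}w_{0,k}$. For $n\geq2$, apply \eqref{tail} repeatedly to $w_{n-1,1}=g^{n-2}(a)^{r-1-k}w_{n-2,k}$. This gives $y_n^{r-1-k}Z_\ell(w_{n-2,k})$. Since $\ell=|g(w_{n-2,k})|$, only the all-blank configuration contributes to the last factor, and its weight is $e(w_{n-1,k})$.
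\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The automorphism $\tau$ that exchanges $x$ and $y$ satisfies $\tau F\tau=F^{-1}$. Hence $x_{-n}=\tau(y_n)$ and $y_{-n}=\tau(x_n)$. By \eqref{xCy}, only the $y_n$ with $n\geq2$ need attention. For $r\geq2$ they are given by \eqref{ind}. For $r=1$, the identities \eqref{xCy} and Lemma~\ref{algebra} remain valid, and they give
\[
y_2=(1+x+y)y^{-1}x^{-1},\qquad y_3=(1+x)x_1^{-1},\qquad y_4=xC^{-1}.
\]
Thus $x_5=CxC^{-1}$ and $y_5=CyC^{-1}$, so $y_{n+5}=Cy_nC^{-1}$ for all $n$.
\end{proof}

\section{Comparison with known formulas}\label{compare}

In the notation of \cite{L}, Lee's formula reads
\begin{equation}\label{Lee}
x_n=\sum_{V\subset[c_{n-1}]}\ \sum_{W\subset[c_n]\setminus f(V)}\tilde F\bigl(F(z_{n-2})|_V\bigr)\big|_W .
\end{equation}
We translate it as follows. His sequence $(b_{n,1},\dots,b_{n,c_n})$ is our word $g^{n-2}(a)$, except that its first entry is $r-1$ instead of $r$. The set $V$ lists the collapsed blocks of a configuration on $g^{n-3}(a)$. The marked letters are those of $W$, together with the letter just before each maximal collapsed run that is neither initial nor exceptional. The latter are forced by the condition $\Delta_{V,i}=0$ in \cite[Definition 11]{L}. The factors in that definition are our weights conjugated by $x$, namely
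\[
x^{-1}y^r,\ x^{-1},\ y^{-1}\qquad\text{and}\qquad x^{-1}y^{r-1},\ x^{-1}y^{-1},\ xy^{-1}.
\]
His prefix $xy$ and the lowered first entry are absorbed by the identity $xy\cdot x^{-1}y^{\beta-1}=Cx\cdot x^{-1}y^{\beta}$. So each summand of \eqref{Lee} is $C$ times the weight of the corresponding configuration.

By the proof of Lemma~\ref{cut}(1), prefixes of exceptional words are exceptional. A run is therefore non-exceptional exactly when it has a critical prefix. Consequently \emph{\eqref{Lee} is the formula of Theorem~\ref{main} with $|p|_b$ replaced by $1$ in the definition of a defect.}

\begin{prop}\label{when}
Let $r\geq2$ and $n\geq3$. Formula \eqref{Lee} holds if and only if $r=2$ or $n\leq4$.
\end{prop}

\begin{proof}
Every configuration in \eqref{Lee} is admissible, and every weight is a monomial with coefficient $1$. By Theorem~\ref{main}, the formula holds if and only if it omits no admissible configuration.

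If $n\leq4$, then $g^{n-3}(a)$ contains at most one $b$. If $r=2$, then $g^{n-3}(a)=ab^{n-3}$, whose only critical factors are the letters $b$. In both cases $|p|_b=1$ for every critical factor $p$, and nothing is omitted.

If $r\geq3$ and $n\geq5$, then $g^{n-3}(a)$ begins with $g^2(a)=g(a)^{r-2}p$, where $p=w_{1,2}$ is critical and $|p|_b=2$. Collapse this factor $p$, mark the letter two places before $g(p)$, and leave all other letters blank. This configuration is admissible, but \eqref{Lee} omits it.
\end{proof}

\begin{exmp}
Let $r=3$ and $n=5$. At $x=y=1$, the relation $x_{m+1}x_{m-1}=1+x_m^3$ gives the values $1,1,2,9,365,5403014$ for $x_0,\dots,x_5$. The right side of \eqref{Lee} has only $5402933$ summands. The $81$ missing ones occur at $V=\{4,\dots,8\}$. This set spells the critical word $aabab$, that is, the string $(3,3,2,3,2)$. Of the four ways to treat the two letters before its blocks, three are admissible and \eqref{Lee} allows two. Each way extends in $9^2$ ways to the first two blocks.
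\end{exmp}

\begin{rem}
In the language of \cite{LS2}, the colored subpaths are our maximal collapsed runs, with the forced marked letter adjoined in the red case. A run is $(m,j)$-green when its critical prefix is $w_{m-3,r-j}$. That word has $c_{m-1}-jc_{m-2}$ letters $b$, where $c_i=|g^{i-2}(a)|$ for $i\geq2$ and $c_1=0$. This is the number of preceding edges in the condition that Lee and Schiffler impose on green subpaths.

In the affine case $r=2$, admissibility says only that no collapsed $b$ follows a blank letter, and Theorem~\ref{main} is the formula of \cite[Section 4]{L}. Here $F(t_1)=t_1$, and \eqref{Zrec} becomes $y_{n+3}=y_{n+2}t_1-y_{n+1}C^{-1}$. This is the linear recursion with a conserved quantity that underlies \cite{DK}.
\end{rem}

\end{document}
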